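# Dynamic Resource Allocation with Binary Feedback: Full Throughput and Its Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduler can often tell whether a user has unfinished work, but not how much. Perez-Salazar, Menache, Singh and Toriello showed that this one bit suffices to share a single resource efficiently under adversarial demand. They left open the cases of multiple resources and of priorities. We show that the bit suffices for every capacity region, including time-varying regions and multi-hop networks. The algorithm is MaxWeight, with each queue length replaced by the logarithm of the time since that queue was last empty. With $N$ users and capacity slack $\varepsilon$, a tuned version keeps all queues below $N^{O(1/\varepsilon)}$, and no deterministic algorithm can beat $N^{\Omega(1/\varepsilon)}$. For work maximization with priorities, the deterministic minimax regret against offline policies with bounded buffers is $\Theta(T/\log T)$. This lower bound already holds for five users sharing one fixed convex region. Service level agreements can be met simultaneously, with both errors $o(T)$. For a fixed polytope the regret is polynomially smaller, and for two users and $m$ resources it is $T^{1-\Theta(1/m)}$.

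## 1 Introduction

A cloud provider divides processors, memory and bandwidth among tenants who need them in different proportions. It wants to complete as much valuable work as possible while honoring each tenant's service level agreement (SLA). Classical scheduling rules, above all MaxWeight [2], base their decisions on queue lengths. In practice the work left in a queue may be unknown until it has been done. What can be observed cheaply is whether a tenant is idle or busy.

Perez-Salazar, Menache, Singh and Toriello [1] studied this binary feedback for one divisible resource and adversarial loads. They obtained regret $O(N^{1/3}T^{3/4})$ together with approximate SLA satisfaction, and proved a deterministic lower bound of $\Omega(\sqrt T)$. Their analysis relies on different users' work being interchangeable. Their paper closes with the two settings where this fails: priorities and multiple resources.

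With several resources it is not clear that the queues can even be kept bounded. Serving the wrong combination of busy users wastes capacity, and the right combination seems to depend on the hidden queue lengths. We show that binary feedback costs no throughput, and we determine what it costs in backlog and regret.

### 1.1 The Model

There are $N$ users with initially empty queues. At step $t$, the feasible service rates form a compact, convex, down-closed *capacity set* $H_t\subseteq[0,1]^N$. For example, $m$ complementary resources give the polytope

$$\Big\{h\ge0:\ \sum_i u_r(i)h(i)\le1,\ r=1,\dots,m\Big\},$$

where $u_r(i)$ is user $i$'s consumption of resource $r$ per unit of work. If work is a concave function of the resources received, the set may be curved. Each step has three parts.

1. **Feedback.** The algorithm sees $H_t$ and the set of users with $Q_t(i)=0$.
2. **Decision.** It chooses $h_t\in H_t$.
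3. **Update.** An unobserved load $L_t\ge0$ arrives. User $i$ completes $w_t(i)=\min\{h_t(i),Q_t(i)+L_t(i)\}$, and $Q_{t+1}=Q_t+L_t-w_t$.

For an interval $I$ we write $L_I=\sum_{t\in I}L_t$, and likewise for other sequences. Vector inequalities and maxima are coordinatewise. We use three measures of performance.

1. **Backlog.** For $0\le\varepsilon\le1$, the input is *$(\varepsilon,\sigma)$-feasible* if there are $h_t^*\in H_t$ with
$$L_I+\varepsilon|I|\mathbf 1\le h_I^*+\sigma\mathbf 1\quad\text{for every interval }I.$$
Equivalently, a clairvoyant scheduler could keep every queue at most $\sigma$, even with an extra load of $\varepsilon$ per user and step. On such inputs we want bounded queues.

2. **SLA Satisfaction.** The SLAs form a vector $\beta$ that belongs to every $H_t$. Let $s_t$ be the work that the static allocation $\beta$ would do at step $t$. As in [1], we want each user's cumulative work to keep up with $s$, under arbitrary loads.

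3. **Work Maximization.** Users have priorities $c\in\mathbb R_+^N$. A sequence $x_t\ge0$ is *$\sigma$-timely* if $x_I\le L_I+\sigma\mathbf 1$ for every interval $I$. This includes the work of any offline policy that discards load to keep each queue at most $\sigma$. Under arbitrary loads, the regret is
$$\mathrm{Reg}_T=\sup_x\ c\cdot\big(x_{[1,T]}-w_{[1,T]}\big).$$
The supremum is over $\sigma$-timely sequences with $\max\{x_t,s_t\}\in H_t$ for all $t$. Thus the benchmark sets aside the capacity that the SLAs actually use, and spends the rest optimally.

If $\beta=0$ and the input is $(0,\sigma)$-feasible, the benchmark completes all but $\sigma$ of each user's load. In general some restriction such as timeliness is needed, even with full information.

**Example 1.** Let the constraints be $h(1)+h(2)\le1$, $h(1)+h(3)\le1$ and $h(2)+h(4)\le1$. Users 1 and 2 each receive load $T/2$ at the first step. At time $T/2$ one of them, by symmetry user 1, has at least $T/4$ left. User 3 then receives a unit load at every step. The online algorithm leaves at least $T/4$ unfinished. An offline policy with unlimited buffers finishes everything by serving user 1 first.

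### 1.2 Our Results and Contributions

The *age* $a_t(i)$ is the number of steps since queue $i$ was last seen empty. Algorithm 1 chooses $h_t$ to maximize $\sum_i\varphi(a_t(i))h(i)$, for a slowly growing function $\varphi$.

**Theorem 1.** *Algorithm 1 has the following guarantees for every $\varepsilon>0$. Both also hold in the multi-hop networks of Section 2.1.*

1. ***Bounded Backlog.** On every $(\varepsilon,\sigma)$-feasible input, the parameter-free choice $\varphi(a)=\ln(1+a)$ keeps every queue at most $(\sigma+6)e^{N(\sigma+6)/\varepsilon}$. A choice of $\varphi$ tuned to $\varepsilon$ and $\sigma$ keeps every queue at most*
$$(\sigma+6)(N+1)^{4/\varepsilon}.$$

2. ***Throughput Optimality.** Suppose the pairs $(H_t,L_t)$ are i.i.d., $H_t$ takes finitely many values, and $L_t\le\mathbf 1$. Suppose $\mathbb E L_t+\varepsilon\mathbf 1\le\mathbb E\,h^*(H_t)$ for some selection $h^*(H)\in H$. Then $\varphi(a)=\ln(1+a)$ gives $\sup_T\frac1T\sum_{t\le T}\mathbb E\|Q_t\|_1<\infty$.*

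A capped version of the same weights handles overload, priorities and SLAs.

**Theorem 2.** *Let $T>\sigma+2$, $M>0$ and $\Lambda=3T/\ln\frac{T}{\sigma+2}$. For arbitrary capacity sets and loads, Algorithm 2 has the following guarantees.*

1. ***Work Maximization.*** $\mathrm{Reg}_T\le(\|c\|_1+M\|\beta\|_1)\Lambda$.

2. ***SLA Satisfaction.** For every $t\le T$,*
$$\sum_i\big(s_{[1,t]}(i)-w_{[1,t]}(i)\big)^+\le \|c\|_1T/M+\|\beta\|_1\Lambda .$$

For fixed $N$ and $c$, taking $M=\sqrt{\ln(T/(\sigma+2))}$ makes both errors $o(T)$ whenever $\sigma=o(T)$. Without SLAs and with constant $\sigma$, the regret is $O(T/\log T)$.

When queue lengths are visible, the usual quadratic drift argument gives backlog polynomial in $N$, $\sigma$ and $1/\varepsilon$. Our bounds are exponentially larger. The next theorem shows that this is unavoidable.

**Theorem 3.** *There are absolute constants $\kappa,\varepsilon_0>0$ such that the following holds for every $0<\varepsilon\le\varepsilon_0$ and every deterministic algorithm, even one that knows $\varepsilon$, $\sigma$ and $T$.*

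1. *For every $N\ge2$, some $(\varepsilon,1)$-feasible input drives a queue to $N^{\kappa/\varepsilon}$.*

2. *There is one capacity set $H\subseteq[0,1]^5$, independent of $\varepsilon$, $T$ and the algorithm, with the following properties when $H_t=H$ for all $t$. Some $(\varepsilon,1)$-feasible input drives a queue to $2^{\kappa/\varepsilon}$. For every large $T$, some $(0,1)$-feasible input gives $\mathrm{Reg}_T\ge\kappa T/\ln T$, with $c=\mathbf 1$, $\beta=0$ and $\sigma=0$.*

**Corollary 1.** *For deterministic algorithms, the optimal worst-case backlog on $(\varepsilon,1)$-feasible inputs is $N^{\Theta(1/\varepsilon)}$. For fixed $N\ge5$ and $\sigma$, unit priorities and no SLAs, the minimax regret over fixed convex capacity sets is $\Theta(T/\log T)$.*

A fixed system of linear resource constraints is easier.

**Theorem 4.** *Let $H_t=H$ be a fixed polytope and let $\beta=0$.*

1. *There is an integer $n$, depending only on $N$ and the number of edges of $H$, for which a deterministic algorithm guarantees*
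$$\mathrm{Reg}_T\le 8N\|c\|_1\,T\Big(\frac{\sigma+2}{T}\Big)^{1/(n+1)}.$$
*For two users and $m$ resources, one can take $n=2m+2$.*

2. *For every $k\ge2$ there is a system with two users and $2k+2$ resources on which every deterministic algorithm has regret $\Omega_k(T^{1-1/k})$, with $c=\mathbf 1$ and $\sigma=0$.*

The upper bounds rest on a simple fact: over a completed busy period, the work served equals the work that arrived. A weight that is nearly constant over most of the period therefore values arrivals and service almost equally. This turns out to be all that MaxWeight needs.

The lower bounds exploit the converse. To drain a queue that stays busy, an algorithm must eventually pay a higher price, measured in service denied to others. If it raises the price quickly, the adversary builds the queue while the price is low and lets it drain while the price is high. This increases the total backlog. If it raises the price slowly, the queue doubles many times. The main difficulty is to offer about $1/\varepsilon$ different prices, each at a constant rate, within one fixed region. We do this by encoding the price in the loads of three auxiliary users, along a Cantor set.

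Section 2 describes the algorithms, Section 3 analyzes them, and Section 4 concludes. Appendix A proves the stochastic guarantee, and Appendix B proves the lower bounds.

### 1.3 Related Work

MaxWeight and backpressure are due to Tassiulas and Ephremides [2]. Stability under adversarial arrivals and service rates was studied by Andrews and Zhang [6] and by Lim, Jung and Andrews [7]. Neely [8] and Liang and Modiano [9] compete with offline policies that have limited lookahead or backlog, and our benchmark is of this kind. An impossibility result similar to Example 1 appears in [9]. These algorithms observe queues or arrivals. The bandit approach of Huang, Golubchik and Huang [13] addresses unknown service rates, a different kind of missing information.

Scheduling from empty/non-empty information has been studied in stochastic models, for example in [3]. Mohan, Gopalan and Kumar [4] give throughput-optimal policies for path and cluster-of-cliques conflict graphs, and note that the extension to general networks is unclear. They seek decentralized policies based on the current bits. Our algorithm is centralized and keeps a counter for each queue. Haritha and Singh [5] obtain throughput optimality in wireless networks when the scheduler learns only when a queue crosses a prescribed threshold. Part 2 of Theorem 1 is close in spirit to their result. Our main contributions are the adversarial guarantees and the matching lower bounds.

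Time-based weights also have precedents. Head-of-line ages [10] require arrival times, which we do not observe. Vargaftik, Keslassy and Orda [11] modify backpressure so that every queue is emptied repeatedly. Slowly varying weights are central to queue-based random access [12].

Theorem 4 uses a linear version of Collins's cylindrical decomposition [14]. Our lower bounds borrow from [1] the device of copying the algorithm's allocation to hide the queues. The resulting game resembles Spencer's balancing games [15]. The Cantor encoding is in the spirit of Whitney's function that is non-constant on a connected set of critical points [16].

## 2 Algorithm

### 2.1 Preliminaries

Formally, $a_t(i)=t-\max\{u\le t:Q_u(i)=0\}$. The feedback determines the ages. A *cycle* of user $i$ is a maximal run of steps with ages $0,1,2,\dots$.

Theorem 1 holds in the following network model. An action is a pair $(h,f)\in[0,1]^N\times[0,1]^N$. Here $h$ is the service vector, and $f(i)$ bounds the work that the action can forward to queue $i$. The work actually forwarded, $F_{t+1}\in[0,f_t]$, arrives with the next load. Thus $F_1=0$ and

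$$Q_{t+1}=(Q_t+F_t+L_t-h_t)^+ .$$

The *net rate* of the action is $d=h-f$. The available net rates form a known compact set $\mathcal D_t$, which need not be convex. In the hypotheses of Theorem 1, replace $H_t$ by $\mathcal D_t$ and $h^*$ by a vector $d^*\in\operatorname{conv}\mathcal D_t$. The model of Section 1.1 is the case $f=0$.

### 2.2 The Busy-Period MaxWeight Algorithm

> **Algorithm 1.** The input is a nondecreasing function $\varphi$ with $\varphi(0)=0$. At each step, update the ages and choose an action whose net rate $d_t\in\mathcal D_t$ maximizes $\sum_i\varphi(a_t(i))\,d(i)$.

A link from $i$ to $j$ has weight $\varphi(a_t(i))-\varphi(a_t(j))$, so in a network this is a form of backpressure.

In overload, the weights must stop growing so that priorities can decide who is served. We return to the model of Section 1.1 and set

$$\alpha=\frac{2}{\ln(T/(\sigma+2))},\qquad U_i(z)=c(i)z+M\min\{z,\beta(i)\}.$$

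> **Algorithm 2.** At each step, set
> $$r_t(i)=\min\Big\{1,\ \alpha\ln\Big(1+\frac{a_t(i)}{\sigma+2}\Big)\Big\},$$
> and choose $h_t\in H_t$ to maximize $\sum_i r_t(i)\,U_i(h(i))$.

## 3 Analysis

### 3.1 Bounded Backlog

Fix an $(\varepsilon,\sigma)$-feasible input with witness $d_t^*$, and put $b=\sigma+6$. Define

$$Z_1=0,\qquad Z_{t+1}=(Z_t+L_t+\varepsilon\mathbf 1-d_t^*)^+ .$$

Each $Z_t(i)$ is a maximum of interval sums, so feasibility gives $0\le Z_t(i)\le\sigma$. Our potential is

$$V_t=\sum_i\varphi(a_t(i))\,Y_t(i),\qquad Y_t=Q_t+F_t-Z_t+(\sigma+3)\mathbf 1 .$$

Note that $Y_t(i)\ge Q_t(i)+3$. Write $\Phi_t=\sum_i\varphi(a_t(i))$.

**Lemma 1.** *Algorithm 1 satisfies $Y_t(i)\le b-2+2a_t(i)$ and*

$$V_{t+1}-V_t\le\sum_i\big[\varphi(a_t(i)+1)-\varphi(a_t(i))\big]\big(b+2a_t(i)\big)-\varepsilon\Phi_t .$$

**Proof.** Fix a user and omit the index. Let $u_t=d_t^*-d_t-\varepsilon\in[-3,2]$. If $Q_{t+1}>0$, then

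$$Y_{t+1}-Y_t=L_t-h_t+F_{t+1}-(Z_{t+1}-Z_t)\le u_t .$$

At age zero, $Y_t\le\sigma+4$. These two facts give the first claim.

Next, we have

$$\varphi(a_{t+1})Y_{t+1}\le\varphi(a_t)(Y_t+u_t)+[\varphi(a_t+1)-\varphi(a_t)](b+2a_t).$$

If $Q_{t+1}>0$, this follows from the bounds just proved. If $Q_{t+1}=0$, the left side is zero, and the right side is nonnegative because $Y_t\ge3$. Sum over the users. The choice of $d_t$ gives $\sum_i\varphi(a_t(i))u_t(i)\le-\varepsilon\Phi_t$. ∎

**Proof of Theorem 1, part 1.** The tuned weight is

$$\varphi(a)=(1+2a/b)^{\varepsilon/4}-1 .$$

It is concave, and $\varphi'(a)(b+2a)=\frac\varepsilon2(\varphi(a)+1)$. Lemma 1 therefore gives $V_{t+1}-V_t\le\frac\varepsilon2(N-\Phi_t)$. In this case put $\theta=N$ and $B=b(N+1)^{4/\varepsilon}$.

For $\varphi(a)=\ln(1+a)$, the lemma gives $V_{t+1}-V_t\le Nb-\varepsilon\Phi_t$. In this case put $\theta=Nb/\varepsilon$ and $B=be^{\theta}$.

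In both cases $V$ increases only when $\Phi_t<\theta$, and then by at most $\theta$. Also, $\varphi(a_t(i))\le\theta$ implies $Y_t(i)\le b+2a_t(i)\le B$. Hence $\Phi_t<\theta$ implies $V_t\le\theta B$. Since $V_1=0$, induction gives $V_t\le\theta(B+1)$ for all $t$.

A user with $\varphi(a_t(i))>\theta$ thus has $Y_t(i)\le V_t/\theta\le B+1$. Every other user has $Y_t(i)\le B$. In either case $Q_t(i)\le B$. ∎

### 3.2 Work Maximization

Fix one user and omit the index. Call $r_1,\dots,r_{T+1}\in[0,1]$ a *price sequence* if $r_{T+1}=1$, and $r_t=0$ whenever $t\le T$ and $a_t=0$. Its *cost* is

$$\Lambda(r)=\sum_{t=1}^T(r_{t+1}-r_t)^+(\sigma+2+a_t).$$

The next two lemmas hold for every algorithm and every price sequence, even one chosen in hindsight.

Every cycle starts at price zero, so its last price is at most the total increase within it. Therefore

$$\sum_{t\le T:\ a_{t+1}=0}r_t\le\sum_{t=1}^T(r_{t+1}-r_t)^+. \tag{1}$$

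**Lemma 2.** *If $x$ is $\sigma$-timely and $x_t\le1$, then*

$$x_{[1,T]}-w_{[1,T]}\le\sum_{t=1}^Tr_t(x_t-h_t)+\Lambda(r).$$

**Proof.** Let $Y_1=0$ and $Y_{t+1}=(Y_t+x_t-w_t)^+$. Then $Y_t=\max_{u\le t}(x_{[u,t)}-w_{[u,t)})$. If $Q_t=0$, then $w_{[u,t)}\ge L_{[u,t)}$ for all $u$, so $Y_t\le\sigma$. It follows that $Y_{t+1}\le\sigma+a_t+1$ for every $t$.

Summation by parts, using $Y_1=0$ and $r_{T+1}=1$, gives

$$\sum_t(1-r_t)(x_t-w_t)\le\sum_t(1-r_t)(Y_{t+1}-Y_t)=\sum_t(r_{t+1}-r_t)Y_{t+1}.$$

Moreover, $h_t-w_t\le1$, and this difference is zero unless $a_{t+1}=0$. So (1) bounds $\sum_tr_t(h_t-w_t)$. Add these two bounds and use the identity

$$x_t-w_t=(1-r_t)(x_t-w_t)+r_t(h_t-w_t)+r_t(x_t-h_t).\qquad∎$$

### 3.3 SLA Satisfaction

**Lemma 3.** *For each user,*

$$\big(s_{[1,T]}-w_{[1,T]}\big)^+\le\sum_{t=1}^Tr_t\big(s_t-\min\{h_t,\beta\}\big)+\beta\Lambda(r).$$

**Proof.** Put $g_t=\min\{w_t,\beta\}$. We claim that $s_{[u,t]}\ge g_{[u,t]}$ whenever $Q_u=0$. This is clear if $s=\beta$ throughout $[u,t]$. Otherwise, let $v$ be the last step of $[u,t]$ with $s_v<\beta$. The static policy has an empty queue after step $v$, so

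$$s_{[u,v]}\ge L_{[u,v]}\ge w_{[u,v]}\ge g_{[u,v]}.$$

After $v$ we have $s=\beta\ge g$, which proves the claim.

Let $E_t$ be the sum of $s-g$ over $[t-a_t,t)$. By the claim,

$$0\le E_{t+1}\le E_t+s_t-g_t,\qquad E_{t+1}\le\beta(a_t+1).$$

At step $T+1-a_{T+1}$ the algorithm has completed all earlier load. Hence the left side of the lemma is at most $E_{T+1}$. Finally,

$$\begin{aligned}
E_{T+1}&=\sum_t\big[r_t(E_{t+1}-E_t)+(r_{t+1}-r_t)E_{t+1}\big]\\
&\le\sum_tr_t(s_t-g_t)+\beta\sum_t(r_{t+1}-r_t)^+(a_t+1).
\end{aligned}$$

The difference $\min\{h_t,\beta\}-g_t$ is at most $\beta$ and is zero unless $a_{t+1}=0$. Applying (1) completes the proof. ∎

**Proof of Theorem 2.** Use the prices of Algorithm 2, with $r_{T+1}=1$. For $t<T$ we have $(r_{t+1}-r_t)^+\le\alpha/(\sigma+2+a_t)$, so these terms of the cost total at most $\alpha T$. The last term vanishes if $r_T=1$. Otherwise it is at most

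$$\sigma+2+a_T\le(\sigma+2)e^{1/\alpha}=\sqrt{(\sigma+2)T}.$$

Since $\sqrt z\ge\ln z$, each user's cost is at most $\Lambda$. The same bound holds for every shorter horizon.

Let $x$ be a benchmark sequence and put $y_t=\max\{x_t,s_t\}\in H_t$. Then $U_i(y_t(i))\ge c(i)x_t(i)+Ms_t(i)$. Multiply Lemma 2 by $c(i)$ and Lemma 3 by $M$, and sum over the users. This gives

$$c\cdot(x_{[1,T]}-w_{[1,T]})\le\sum_{t,i}r_t(i)\big[U_i(y_t(i))-U_i(h_t(i))\big]+(\|c\|_1+M\|\beta\|_1)\Lambda .$$

The double sum is nonpositive by the choice of $h_t$, which proves part 1.

For part 2, compare $h_t$ with $\beta\in H_t$ to obtain

$$M\sum_ir_t(i)\big(\beta(i)-\min\{h_t(i),\beta(i)\}\big)\le\sum_ir_t(i)c(i)\big(h_t(i)-\beta(i)\big)\le\|c\|_1 .$$

Now sum Lemma 3 over the users, with the desired horizon, and use $s_t\le\beta$. ∎

### 3.4 Extension to Linear Resource Constraints

On a polytope, one vertex is optimal for a whole cell of prices. The algorithm can therefore postpone deciding which price it was using.

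**Proof of Theorem 4, part 1.**

*Cells.* Each edge $uu'$ of $H$ defines a linear form $r\mapsto\sum_ic(i)r(i)(u(i)-u'(i))$. Let $\mathcal F_N$ consist of the hyperplanes on which the nonzero forms vanish.

Given $\mathcal F_i$ in $\mathbb R^i$, write each member that is not parallel to the $i$-th axis as the graph of an affine function on $\mathbb R^{i-1}$. Add the constant functions 0 and 1 to these functions. Let $\mathcal F_{i-1}$ consist of the projections of the remaining members, together with all hyperplanes on which two distinct functions agree.

We build a tree of cells with root $\mathbb R^0$. Over an open convex cell $C\subseteq\mathbb R^{i-1}$ that avoids $\mathcal F_{i-1}$, the distinct functions are strictly ordered. List those between 0 and 1 as $0=\ell_0<\dots<\ell_\nu=1$. The children of $C$ are

$$C_j=\{(r',z):r'\in C,\ \ell_{j-1}(r')<z<\ell_j(r')\},\qquad1\le j\le\nu .$$

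They are open, convex and avoid $\mathcal F_i$. For $j>\nu$, put $C_j=C_\nu$ and $\ell_j=1$.

The edge forms have constant signs on each leaf. So each leaf has a vertex of $H$ that maximizes $\sum_ic(i)r(i)h(i)$ for every $r$ in the closure of the leaf.

Let $n_i$ bound $\nu$ at level $i$, and put $n=\sum_in_i$. With two users and $m$ resources, $\mathcal F_2$ consists of at most $m$ lines through the origin, besides the axes. We can then take $n_1=n_2=m+1$.

*The algorithm.* Put $K=(T/(\sigma+2))^{1/(n+1)}$. If $K<2$ the claimed bound is trivial, so assume $K\ge2$. Define $\tau_N=\sigma+2$ and $\tau_{i-1}=\tau_iK^{n_i}$, so that $\tau_0=T/K$.

The *stage* $j_t(i)$ is the least $j\ge1$ with $a_t(i)<\tau_iK^j$. At step $t$, descend the tree through the children $j_t(1),\dots,j_t(N)$, and play the vertex of the resulting leaf.

*Prices in hindsight.* Consider a cycle of user $i$ within $[1,T]$ whose last stage is $J$. Set $k_t(i)=0$ at age zero, and $k_t(i)=\min\{j_t(i),J-1\}$ at its other steps. Using the functions over the current cell, define

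$$r_t(i)=\ell_{k_t(i)}\big(r_t(1),\dots,r_t(i-1)\big),\qquad r_{T+1}(i)=1 .$$

Since $k_t(i)\in\{j_t(i)-1,j_t(i)\}$, the vector $r_t$ lies in the closure of the current leaf. Thus $\sum_ic(i)r_t(i)(x_t(i)-h_t(i))\le0$. By Lemma 2, it remains to show that each user's price sequence costs at most $8NT/K$.

If $r_t(i)<1$, then $j_t(i)\le n_i$ and $a_t(i)<\tau_{i-1}$. So any one price increase costs at most $2\tau_{i-1}$. An increase has one of three causes.

- *The final step.* This costs at most $2\tau_0=2T/K$.
- *A change of the pair $(j_t(i'),k_t(i'))$ for some $i'<i$.* A cycle of $i'$ with $J=1$ causes no change. A cycle with $J\ge2$ causes at most $J+1\le3K^{J-2}$ changes and has length at least $\tau_{i'}K^{J-1}$. Since $\tau_{i'}\ge\tau_{i-1}$, each $i'$ contributes at most $6T/K$.
- *An increase of $k_t(i)$.* The increase to the value $j\le J-1$ costs at most $2\tau_iK^{j-1}$. These costs total at most $4\tau_iK^{J-2}$ in a cycle of length at least $\tau_iK^{J-1}$. They contribute at most $4T/K$ overall.

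The total is at most $8NT/K$. ∎

## 4 Conclusion

One bit per queue is enough to use the full capacity region under adversarial input. For deterministic algorithms the cost is backlog $N^{\Theta(1/\varepsilon)}$ and, in general, regret $\Theta(T/\log T)$. The $\sqrt T$ obstruction known for one resource grows with the number of resources and becomes nearly linear.

Several questions remain. Our lower bounds simulate the algorithm, so they do not cover randomized algorithms facing an oblivious adversary. We do not know whether randomization allows polynomial backlog. We also do not claim that the tradeoff between regret and SLA error in Theorem 2 is tight. Finally, the integer $n$ in Theorem 4 can be very large when there are many users, and its optimal value is open.

## Appendix A. Omitted Proofs

**Proof of Theorem 1, part 2.** Put $K=8/\varepsilon$, $C=N(K+3)$ and $Y_t=Q_t+F_t+K\mathbf 1$. Define $V_t$ and $\Phi_t$ as in Section 3.1, with $\varphi(a)=\ln(1+a)$.

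If $Q_{t+1}(i)>0$, then $Y_{t+1}(i)\le Y_t(i)+L_t(i)-d_t(i)$. Hence $Y_t(i)\le K+1+2a_t(i)$. The two cases in the proof of Lemma 1 now give

$$0\le V_{t+1}\le V_t+G_t,\qquad G_t=C+\sum_i\varphi(a_t(i))\big(L_t(i)-d_t(i)\big).$$

Let $\mathbb E_t$ denote expectation given the history before step $t$. The choice of $d_t$ gives $\mathbb E_tG_t\le C-\varepsilon\Phi_t$. Since $V_t\ge K\Phi_t$, we also have

$$G_t^2\le2C^2+8\Phi_t^2\le2C^2+\varepsilon\Phi_tV_t .$$

Consequently,

$$\mathbb E_t[V_{t+1}^2-V_t^2]\le2C^2+V_t(2C-\varepsilon\Phi_t).$$

When $\Phi_t<(2C+1)/\varepsilon$, all ages are bounded by a constant, and hence so is $V_t$. The right side is therefore always at most $C'-V_t$, for some constant $C'$. Summing gives $\frac1T\sum_{t\le T}\mathbb EV_t\le C'$. Finally, $V_t\ge\|Q_t\|_1\ln2$. ∎

## Appendix B. Lower Bounds

Fix a deterministic algorithm and a sufficiently small $\varepsilon>0$. For convenience we allow rates up to a constant $\Gamma\ge3$. At the end we divide all rates, loads and queues by $\Gamma$.

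### B.1 Trades

A *mode* is a compact convex subset of $[0,3]^N$. For $z\in[-1,1]^N$, the *segment* with direction $z$ is the mode

$$S(z)=\{2\cdot\mathbf 1+\lambda z:0\le\lambda\le1\}.$$

Each capacity set below is the down-closure of a Minkowski sum of modes, at least one of which is a segment. For each feasible $h$, fix points $g^{\mathcal M}\in\mathcal M$, one for each mode, with $h\le\sum_{\mathcal M}g^{\mathcal M}$.

The adversary knows $h_t$, because the algorithm is deterministic. At each step it picks one mode $\mathcal M$ and a point $\tilde g\in\mathcal M$, and sends

$$L_t=\tilde g+\sum_{\mathcal M'\ne\mathcal M}g^{\mathcal M'}-\varepsilon\mathbf 1 .$$

This load is nonnegative, since points of a segment have all coordinates at least 1. It satisfies $L_t+\varepsilon\mathbf 1\in H_t$ and

$$Q_{t+1}\ge Q_t+\tilde g-g^{\mathcal M}-\varepsilon\mathbf 1. \tag{2}$$

At the first step the adversary takes $\tilde g=g^{\mathcal M}$ and gives user 1 two extra units. That queue is then at least 1. After rescaling, the input is $(\varepsilon/\Gamma,1)$-feasible.

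**Lemma 4.** *Let $Q$ be the current queue vector. Let $A,B\ge0$, and let $D\ge A+B$ be an integer. Suppose the capacity set stays fixed for $D$ steps and has $S(z)$ as a mode. Suppose both vectors*

$$Q-Az-\varepsilon D\mathbf 1\qquad\text{and}\qquad Q+Bz-\varepsilon D\mathbf 1$$

*are positive on the support of $z$. Then the adversary can play these $D$ steps so that the final queue vector dominates one of the two.*

We call the first outcome a *sale* and the second a *purchase*.

**Proof.** Write $\lambda_t$ and $\mu_t$ for the parameters of $g^{S(z)}$ and $\tilde g$. First simulate the run in which $\mu_t=\lambda_t$ at every step. Either $\sum_t\lambda_t\ge A$ or $\sum_t(1-\lambda_t)\ge B$.

In the first case choose $\mu_t\in[0,\lambda_t]$ with $\sum_t(\mu_t-\lambda_t)=-A$. In the second choose $\mu_t\in[\lambda_t,1]$ with $\sum_t(\mu_t-\lambda_t)=B$. All partial sums lie in $[-A,B]$.

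We claim that with these choices the algorithm repeats its simulated decisions. Suppose it has done so up to some step. By (2), the queues in the support of $z$ are positive in both runs. Every other user has had the same loads and service in both runs. So the next feedback is the same, and the claim follows by induction. Summing (2) proves the lemma. ∎

### B.2 Phases and Rounds

A *phase* with parameter $R\ge1$ starts with a user $b$, the *bank*, whose queue is at least $R$. It consists of rounds, and it ends once some queue is at least $2R$ between rounds.

Between rounds, the adversary records a *position*. This consists of a set $G$ of users other than $b$, a lower bound $X$ on each of their queues, and a *book price* $v\le1/10$. The position is either *closed*, with $X=0$, or *open*, with $X\ge1/3$. Each phase starts with a closed position. The *wealth* is

$$W=Q(b)+vX .$$

A round is *profitable* if it increases $W$ by at least $\varepsilon$ times its length. Every round will last $O(R)$ steps, and every round that does not end the phase will be profitable. So at the start of each round,

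$$X<2R,\qquad R\le W<2.2R,\qquad Q(b)\ge0.8R .$$

In particular, the phase lasts $O(R/\varepsilon)$ steps. We use two basic kinds of round.

**Opening at book price $v_0\in[15\varepsilon,1/10]$.** This round is used when the position is closed. It takes one step in the mode $S(\mathbf 1_G-\frac{v_0}2e_b)$.

If $\lambda_t\ge1/2$, take $\mu_t=\lambda_t-1/2$. The bank gains at least $v_0/4-\varepsilon$, and the position stays closed. Otherwise take $\mu_t=\lambda_t+1/2$. The bank loses at most $v_0/4+\varepsilon$, and we record $X=1/2-\varepsilon$ at book price $v_0$. In both cases $W$ increases by at least $v_0/4-2\varepsilon\ge\varepsilon$.

**Offer at price $p=v+\delta\le1/10$.** This round needs an open position and a factor $K\ge1$ with $\delta\ge15K\varepsilon$. Apply Lemma 4 with

$$z=\mathbf 1_G-pe_b,\qquad B=\min\{KX,3R\},\qquad D=\lceil X+B\rceil,\qquad A=X-2\varepsilon D .$$

Here $D\le5KX$, so $\varepsilon D\le X/30$. The queues in $G$ stay at least $\varepsilon D$. The bank loses at most $0.3R+R/15<0.8R$. So the hypotheses of the lemma hold.

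After a sale, close the position. After a purchase, record the size $X+B-\varepsilon D$ at book price $p$. This size is at least $(K+\frac12)X$, unless $B=3R$, in which case the phase ends. In both outcomes, the bank's queue plus $p$ times the size of the position decreases by at most $2\varepsilon D$. Hence $W$ increases by at least $\delta X-2\varepsilon D\ge\varepsilon D$.

A construction has *reach* $\rho$ if it supplies a next round whenever $X<\rho$.

**Lemma 5.** *Suppose a construction has reach $\rho$, and $1\le Q^\star\le\rho/2$. Then the adversary can drive a queue to $Q^\star$ within $O(Q^\star/\varepsilon)$ steps. If this happens by step $T$, it can force $\mathrm{Reg}_T\ge(Q^\star-2)/\Gamma$ after rescaling, on a $(0,1)$-feasible input with $c=\mathbf 1$, $\beta=0$ and $\sigma=0$.*

**Proof.** Run phases with $R=1,2,4,\dots$ while $R<Q^\star$. Throughout, $X<2R\le\rho$, so rounds are always available. The lengths of the phases sum to $O(Q^\star/\varepsilon)$.

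Afterwards, send $L_t=h_t$ until step $T$, which leaves the queues unchanged. The loads without the two extra units form a feasible $0$-timely benchmark. ∎

### B.3 Time-Varying Capacity

**Proof of Theorem 3, part 1.** In each round, the capacity set is the down-closure of the one segment in use. Thus $\Gamma=3$. Put

$$\ell=\lfloor1/(300\varepsilon)\rfloor,\qquad\delta=1/(20\ell)\ge15\varepsilon,\qquad r=\lfloor\log_2(N-1)\rfloor .$$

Open positions on $2^r$ users at book price $1/20$. Make offers with $K=1$ and increment $\delta$ until the position closes or $v=1/10$.

If $v=1/10$ and $|G|>1$, use a *merging* round. Split $G$ into equal halves $G_1,G_2$. Apply Lemma 4 with

$$z=\mathbf 1_{G_1}-\mathbf 1_{G_2},\qquad D=\lceil2X\rceil\le5X,\qquad A=B=X-2\varepsilon D .$$

One half ends with all its queues at least $X'=2X-3\varepsilon D\ge3X/2$. Record that half as the position, with size $X'$ and book price $1/20+\delta$. The wealth increases by at least

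$$(1/20+\delta)X'-X/10-\varepsilon D\ge2\delta X-2\varepsilon D\ge\varepsilon D .$$

Then resume the offers.

This procedure runs out of rounds only when $|G|=1$ and $v=1/10$. By then the position has survived $\ell(r+1)$ rounds, and each has multiplied its size by at least $3/2$. Since $r+1\ge\log_2N$, the reach is at least

$$\tfrac13(3/2)^{\ell\log_2N}=N^{\Omega(1/\varepsilon)}.$$

Lemma 5 completes the proof. ∎

### B.4 Two Users and Linear Constraints

**Proof of Theorem 4, part 2.** Put $\delta=1/(10k)$. Take the $2k$ segments

$$S(e_1-pe_2),\quad S(e_2-pe_1),\qquad p\in\{\delta/2,\,2\delta,\,3\delta,\dots,k\delta\}.$$

The down-closure of their sum has $2k$ sloped edges, one horizontal edge and one vertical edge, besides the axes. So it is defined by $2k+2$ resources, and we may take $\Gamma=6k$.

Let $K=T^{1/k}$ and $\varepsilon=\delta/(15K)$. Open at book price $\delta$, and make offers at the prices $2\delta,\dots,k\delta$ with factor $K$. The reach is at least $K^{k-1}/3=T/(3K)$. Apply Lemma 5 with $Q^\star$ a sufficiently small constant multiple of $\varepsilon T$. The regret is $\Omega_k(T^{1-1/k})$. ∎

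### B.5 Five Users and One Fixed Region

Summing $k$ segments and rescaling slows every trade by a factor of $k$. We avoid this loss with a single mode that contains a unit-length segment for every price in an interval. Put $q=1/50$ and $\eta=q/4$.

For a sequence $\omega=(\omega_1,\omega_2,\dots)$ with $\omega_s\in\{0,1\}^3$, let $[\omega_s]\in\{0,\dots,7\}$ be the number with binary digits $\omega_s$. Define

$$y(\omega)=\sum_{s\ge1}(2/5)^s\omega_s\in[0,2/3]^3,\qquad p(\omega)=2q+\frac\eta{72}\sum_{s\ge1}8^{-s}[\omega_s].$$

The prices $p(\omega)$ fill the interval $[2q,2q+\eta/72]\subset[2q,3q]$.

If $\omega$ and $\omega'$ first differ at index $s$, then some coordinate of $y(\omega)-y(\omega')$ has absolute value at least $\frac13(2/5)^s$. Since $4/25>1/8$,

$$|p(\omega)-p(\omega')|\le\frac\eta{72}\,8^{1-s}=\frac\eta9\,8^{-s}\le\eta\,\|y(\omega)-y(\omega')\|_2^2. \tag{3}$$

Take an ordered pair $(b,i)$ of distinct users among the five, and call the other three *auxiliary*. Let $P(\omega,u)\in[0,1]^5$ have the following coordinates:

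- $u$ for user $i$;
- $y(\omega)$ for the auxiliary users;
- $1-p(\omega)u-\eta\|y(\omega)\|_2^2$ for user $b$.

Let $\mathcal M_{b,i}$ be the convex hull of these points, over all $\omega$ and all $u\in[0,1]$. It is compact, because $P$ is continuous on a compact set.

**Lemma 6.** *Write $g(\mathrm{aux})$ for the auxiliary coordinates of $g$. For every $\omega$ and every $\mu\in[0,1]$, the point $P(\omega,\mu)$ maximizes the linear function*

$$g(b)+p(\omega)g(i)+2\eta\,y(\omega)\cdot g(\mathrm{aux})$$

*over $\mathcal M_{b,i}$.*

**Proof.** The value at $P(\omega',u)$ is

$$1+\eta\|y(\omega)\|_2^2+\big(p(\omega)-p(\omega')\big)u-\eta\|y(\omega)-y(\omega')\|_2^2 .$$

By (3), this is at most $1+\eta\|y(\omega)\|_2^2$. Equality holds when $\omega'=\omega$. ∎

**Proof of Theorem 3, part 2.** Let $H$ be the down-closure of

$$\sum_{b\ne i}\big(\mathcal M_{b,i}+S(e_i-qe_b)\big).$$

We may take $\Gamma=80$. This set does not depend on $\varepsilon$ or $T$.

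Put $\delta=76\varepsilon$. Positions consist of a single user and are opened at book price $2q$. Suppose the position is open on user $i$, with size $X$ and book price $v$. Suppose also that $p=v+\delta\le2q+\eta/72$, and choose $\omega$ with $p(\omega)=p$. The next round has two parts. Set

$$D=\lceil2X\rceil\le5X,\qquad D'=\lceil11X\rceil\le14X,\qquad E=\varepsilon(D+D')\le19\varepsilon X .$$

Let $\Psi=Q(b)+pX=W+\delta X$, evaluated at the start of the round.

*First part: a trade at price $p$.* For $D$ steps, use the mode $\mathcal M_{b,i}$ with $\tilde g=P(\omega,\mu_t)$. Let $g_t$ be the algorithm's component in this mode, and put $\lambda_t=g_t(i)$. After $n$ of these steps, define

$$\theta_n=\sum_{t\le n}(\mu_t-\lambda_t),\qquad\Delta_n=\sum_{t\le n}\big(y(\omega)-g_t(\mathrm{aux})\big).$$

Let $Y_n$ be the largest coordinate of $\Delta_n^+$. Then $Y_n\le2D/3\le4X$, and $2\eta\,y(\omega)\cdot\Delta_n\le qY_n$. By (2) and Lemma 6, after $n$ steps:

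- queue $i$ is at least $X+\theta_n-\varepsilon n$;
- some auxiliary queue is at least $Y_n-\varepsilon n$;
- the bank has lost at most $p\theta_n+qY_n+\varepsilon n$.

Take $A=X-2\varepsilon D$ and $B=X$. While $\theta_n\in[-A,B]$, queue $i$ stays positive. The bank loses at most $7qX+E<0.8R$, so it also stays positive. The auxiliary loads do not depend on $\mu_t$. The simulation in the proof of Lemma 4 therefore applies, and it yields $\theta_D\in\{-A,B\}$.

Record the corresponding size $X'\in\{0,\,2X-\varepsilon D\}$, and write $Y=Y_D$. We now have

$$Q(b)+pX'\ge\Psi-2\varepsilon D-qY. \tag{4}$$

Some auxiliary user $j$ has a queue of at least $Y-\varepsilon D$.

*Second part: recovering the loss $qY$.* If $Y\le2E$, end the round with size $X'$ and book price $p$. By (4), the wealth is at least $\Psi-3E$.

Otherwise apply Lemma 4 for $D'$ steps, with

$$z=e_j-qe_b,\qquad A=Y-2E,\qquad B=7X .$$

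We have $A+B\le11X\le D'$. Queue $j$ stays at least $E$. Over both parts, the bank loses at most $14qX+E\le15qX<0.6R$. So the hypotheses of the lemma hold, and there are two outcomes.

- *Sale.* The bank gains at least $q(Y-2E)-\varepsilon D'$. Keep the position on user $i$, with size $(X'-\varepsilon D')^+$ and book price $p$. By (4), the wealth is at least $\Psi-3E$.

- *Purchase.* Abandon the position on user $i$. Record a position on user $j$, with size $X''=Y+7X-E$ and book price $2q$. Since $pX'\le6qX$, inequality (4) shows that the wealth is at least
$$\Psi-2E-qY-6qX-7qX+2q(Y+7X-E)\ge\Psi-3E .$$

In every case the wealth increases by at least $\delta X-3E\ge E$, so the round is profitable. The round either closes the position or multiplies its size by at least $3/2$. It raises the book price by at most $\delta$.

Thus the available prices run out only after the position has grown for at least $k=\lfloor\eta/(72\delta)\rfloor$ consecutive rounds. The reach is

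$$\rho\ge\tfrac13(3/2)^k=2^{\Omega(1/\varepsilon)},$$

and Lemma 5 gives the backlog bound.

For the regret bound, take $\varepsilon=\kappa'/\ln T$, with the constant $\kappa'$ small enough that $\rho\ge2T$. Apply Lemma 5 with $Q^\star$ a sufficiently small constant multiple of $\varepsilon T$. The regret is $\Omega(T/\log T)$. ∎

**Remark.** For a given $\varepsilon$, the adversary uses only $O(1/\varepsilon)$ sequences $\omega$. Keeping only those turns $H$ into a five-dimensional polytope with $\varepsilon^{-O(1)}$ facets. So five users and polylogarithmically many complementary resources already force regret $\Omega(T/\log T)$.
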